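\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\et}{\mathrm{\acute{e}t}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\BM}{\mathrm{BM}}
\newcommand{\HH}{\mathcal{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator*{\colim}{colim}

\title[The ordinary t-structure on integral Artin motives]{A short construction of the ordinary t-structure on integral Artin motives}
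\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ruimy's theorem that the ordinary homotopy t-structure restricts to constructible Artin étale motives with integral coefficients, and that pullbacks and $\ell$-adic realizations are t-exact. The proof uses neither $1$-motives nor the t-structure with rational coefficients. It applies to every noetherian base of finite dimension and every regular ring of coefficients.
\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}

The category $\DM_{\et}(S,R)$ of étale motives over a scheme $S$ \cite{Ayo14,CD16} is expected to carry a t-structure which realizes to the ordinary t-structure on $\ell$-adic complexes. The first case of this problem concerns Artin motives, which are generated by the motives of finite $S$-schemes. The localizing subcategory $\DM^A_{\et}(S,R)$ with these generators has a t-structure for formal reasons, the \emph{ordinary homotopy t-structure}. The difficulty is to show that its truncations preserve the thick subcategory $\DM^A_{\et,c}(S,R)$ with the same generators, and that they commute with pullbacks and realizations.

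With rational coefficients, this is part of the work of Pepin Lehalleur \cite{PL19a,PL19b} and Vaish \cite{Vai17} on relative $1$-motives. Ruimy \cite{Rui22} treated integral coefficients. He proved the theorem below when $S$ allows resolution of singularities by alterations and the regular ring $R$ is \emph{good}, that is, of positive characteristic or a localization of the ring of integers of a number field. We will need neither assumption.

\begin{theorem*}[Theorem~\ref{main}]
Let $S$ be a noetherian scheme of finite dimension and let $R$ be a regular ring.
\begin{enumerate}
\item The ordinary homotopy t-structure restricts to a bounded t-structure on $\DM^A_{\et,c}(S,R)$.
\item Pullback functors are t-exact for it, and the pullbacks to the points of $S$ are jointly conservative.
\item If $R$ is a localization of the ring of integers of a number field, the reduced $v$-adic realization functors are t-exact.
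\end{enumerate}
\end{theorem*}

The proof in \cite{Rui22} takes the rational theorem for $1$-motives \cite{PL19b} as an input. Combined with a t-structure on torsion motives, it gives the t-exactness of pullbacks. The truncations of a motive are then shown to be constructible by localizing the categories at each prime number, stratifying the base, and identifying smooth Artin motives with lisse sheaves on the strata. The same strategy is applied to integral $1$-motives in \cite{Rui25}. In characteristic zero, Artin motives can also be studied by comparison with Nori motives \cite{Tub24}. Our argument uses none of these steps.

\subsection*{Motives of étale sheaves}
Let $\rho_!$ be the functor from complexes on the small étale site of $S$ to motives, and let $\rho^!$ be its right adjoint. We deduce the theorem from the following statement.

\begin{proposition*}[Proposition~\ref{heart}]
For every étale sheaf $F$ of $R$-modules, the motive $\rho_!F$ lies in the heart of $\DM^A_{\et}(S,R)$. Its subobjects in the heart are the motives $\rho_!G$, where $G$ is a subsheaf of $F$.
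\end{proposition*}

It follows that the successive extensions of motives of constructible sheaves form a Serre subcategory of the heart. This will be the heart of $\DM^A_{\et,c}(S,R)$. The t-exactness of a functor can then be tested on the motives $\rho_!F$, whose pullbacks and realizations are explicit.

The functor $\rho_!$ is not fully faithful in general, but the proposition only requires control of the cone of $F\to\rho^!\rho_!F$ in degrees $\leqslant 0$. We show that, in these degrees, the stalks of the cone vanish once the residue characteristic exponent is inverted (Proposition~\ref{unit}). Such sheaves are killed by $\rho_!$, so mixed characteristic needs no separate treatment. The rigidity theorem reduces the estimate to sheaves of $\Q$-vector spaces. An elementary dévissage reduces it further to the constant sheaf, where it is the known computation of motivic cohomology in weight $0$ and degree $\leqslant0$.

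Two ideas are taken from the study of smooth Artin motives in \cite{Rui22}. The first is to examine the unit of $(\rho_!,\rho^!)$ rationally and modulo each prime. The second is to obtain constructibility from a theorem on permutation modules (Theorem~\ref{perm}). Our dévissage is a variant of the classical reduction to finite direct images of constant sheaves in \cite[IX]{SGA4}.

\section*{Notations and conventions}

Base schemes are noetherian of finite dimension, and coefficient rings are commutative and noetherian. Étale and quasi-finite morphisms are separated and of finite type. A geometric point $\bar x$ of $S$ is the spectrum of an algebraic closure of a residue field of $S$, and $p(\bar x)$ is its characteristic exponent. We work with stable $\infty$-categories and index t-structures cohomologically.

A \emph{sheaf} on $S$ is an object of the abelian category $\Sh(S,R)$ of sheaves of $R$-modules on the small étale site. A \emph{complex} is an object $K$ of its derived category $\Shv(S_{\et},R)$, and $\HH^n(K)$ is its $n$-th cohomology sheaf. For $X$ étale over $S$, we write $R_S(X)$ for the free sheaf on $X$. These sheaves generate $\Shv(S_{\et},R)$ as a localizing subcategory, and they generate $\Shv(S_{\et},R)^{\leqslant0}$ under colimits and extensions.

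The unit of $\DM_{\et}(S,R)$ is $\un_S$. For $f\colon X\to S$ quasi-finite, we put $M^{\BM}_S(X)=f_!\un_X$. This is the cohomological motive $h_S(X)=f_*\un_X$ when $f$ is finite, and the homological motive $M_S(X)$ when $f$ is étale. Thus $\DM^A_{\et}(S,R)$ and $\DM^A_{\et,c}(S,R)$ are the localizing and the thick subcategory generated by the $h_S(X)$ with $X$ finite over $S$.

\section{Preliminaries}

This section collects the known results that we use.

\subsection{Étale Motives}
Étale motives have the six operations and satisfy localization and proper base change \cite{Ayo14,CD16}. The functor
\[\rho_!\colon\Shv(S_{\et},R)\to\DM_{\et}(S,R)\]
extends a complex to the smooth site, localizes it with respect to $\mathbb{A}^1$ and takes its infinite suspension. It is $R$-linear and monoidal, commutes with colimits and pullbacks, and sends $R_S(X)$ to $M_S(X)$. Its right adjoint $\rho^!$ therefore commutes with direct images, and $\HH^n(\rho^!N)$ is the sheaf associated with
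\[X\mapsto\Hom(M_S(X),N[n]).\]
In particular, $\rho^!$ commutes with restriction to open subschemes. Complexes and motives with coefficients in $R$ are the $R$-modules in the corresponding categories with coefficients in $\Z$, so the adjunction $(\rho_!,\rho^!)$ is compatible with restriction of scalars.

We need four further properties.
\begin{itemize}
\item[(M1)] \emph{Rationalization.} For $X$ étale over $S$ and any motive $N$, we have
\[\Hom(M_S(X),N)\otimes\Q\simeq\Hom(M_S(X),N\otimes\Q)\]
(\cite[\S5.4]{CD16}, see also \cite[3.1]{RT24}). Hence $\rho^!$ commutes with $-\otimes\Q$. If $R=\Q$, the motive $M_S(X)$ is compact \cite[3.19]{Ayo14}, so $\rho^!$ commutes with all colimits.

\item[(M2)] \emph{Rigidity.} If $\ell$ is a prime invertible on $S$ and $R=\Z/\ell$, then $\rho_!$ is an equivalence (\cite[4.1]{Ayo14}, \cite[\S5.5]{CD16}, and \cite[\S3]{BH21} in this generality). If $S$ is an $\mathbb{F}_p$-scheme, then $p$ acts invertibly on every motive over $S$ \cite[A.3]{CD16}.

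\item[(M3)] \emph{Conservativity.} A motive $N$ whose pullback to every geometric point vanishes is zero. For $R=\Q$ this is \cite[A.6]{AHPL16}. In general, that case gives $N\otimes\Q=0$, while (M2) and localization along $S[1/\ell]$ give $N/\ell=0$ for every prime $\ell$. Hence $N=N\otimes\Q=0$.

\item[(M4)] \emph{Weight zero.} Put $H^{n,0}(U)=\Hom_{\DM_{\et}(U,\Q)}(\un_U,\un_U[n])$. If $U$ is regular, the natural map $\Q^{\pi_0(U)}\to H^{0,0}(U)$ is bijective and $H^{n,0}(U)=0$ for $n\neq0$ \cite[B.5]{PL19a}.
\end{itemize}

In degrees $\leqslant0$, property (M4) is known to hold for singular schemes as well (see \cite[11.1]{Ayo14} and \cite[Appendix B]{PL19a}). We recall the argument, which shows that no hypothesis on the scheme is needed.

\begin{lemma}\label{weight0}
Let $X$ be a scheme and let $R=\Q$. The cone of $\Q_X\to\rho^!\un_X$ lies in degrees $\geqslant1$.
\end{lemma}
\begin{proof}
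It is enough to show, for every affine scheme $U$, that $H^{n,0}(U)=0$ for $n<0$ and that $H^{0,0}(U)=\Q^{\pi_0(U)}$. Rational étale motives satisfy continuity and h-descent \cite[14.3.1, 14.3.4, 16.2.18]{CD19}. By continuity we may assume that $U$ is of finite type over $\Z$. By \cite{dJ96}, it then has a proper hypercover $U_\bullet$ by regular schemes. By descent and (M4), the groups $H^{n,0}(U)$ are the cohomology groups of the complex
\[\Q^{\pi_0(U_0)}\to\Q^{\pi_0(U_1)}\to\cdots,\]
which starts in degree $0$. Its $H^0$ consists of the locally constant functions on $U_0$ which are constant on the fibers of the closed surjection $U_0\to U$. These are the locally constant functions on $U$.
\end{proof}

\subsection{Constructible Sheaves and Permutation Modules}
A sheaf is \emph{constructible} if it is locally constant with finitely generated stalks on each piece of a finite partition of $S$ into locally closed subschemes. Constructible sheaves are stable under subobjects, quotients, pullbacks, extension by zero and finite direct images. Every sheaf is the filtered union of its constructible subsheaves. See \cite[IX.2]{SGA4} and \cite[09BH]{Stacks}.

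The next result of representation theory is due to Rouquier. It is proved in \cite[Theorem 1.4]{BG23}; see also Mathew's appendix to \cite{Tre15}.

\begin{theorem}\label{perm}
Let $R$ be a regular ring and let $\Gamma$ be a finite group. The modules $R[\Gamma/H]$, for $H$ a subgroup of $\Gamma$, generate the bounded derived category of finitely generated $R[\Gamma]$-modules as a thick subcategory.
\end{theorem}

\subsection{The \texorpdfstring{$v$}{v}-adic Realization}\label{real}
Let $R$ be a localization of the ring of integers of a number field, and let $v$ be a non-archimedean valuation of that field lying over the prime $\ell$. The completion $R_v$ is flat over $R$. Over $\Z[1/\ell]$-schemes, the $v$-adic realization \cite[\S7.2]{CD16} restricts to a functor
\[\rho_v\colon\DM^A_{\et,c}(S,R)\to\mathcal{D}^b_c(S,R_v).\]
It is exact and $R$-linear, preserves the unit and commutes with pullbacks. For a geometric point, the target is the category $\Perf(R_v)$ of perfect complexes. In general, an object of the target is in the heart of the ordinary t-structure if and only if its geometric stalks are concentrated in degree $0$ (see \cite{HRS23}). For arbitrary $S$, the \emph{reduced} realization $\overline\rho_v$ is the restriction to $S[1/\ell]$ followed by $\rho_v$.

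\section{Étale Sheaves and Their Motives}

In this section, $S$ is any scheme and $R$ is any ring. For a complex $K$, define $C(K)$ by the exact triangle
\[K\to\rho^!\rho_!K\to C(K),\]
whose first map is the unit. The functor $C$ is exact. It commutes with restriction of scalars, with restriction to open subschemes and, by (M1), with $-\otimes\Q$.

\subsection{Finite Direct Images}

\begin{lemma}\label{finite}
Let $f\colon X\to S$ be a morphism.
\begin{enumerate}
\item If $f$ is finite and $K$ is a complex on $X$, then $\rho_!f_*K\simeq f_*\rho_!K$ and $C(f_*K)\simeq f_*C(K)$.
\item If $f$ is quasi-finite, then $M_S^{\BM}(X)\simeq\rho_!(f_!R_X)$, and this motive belongs to $\DM^A_{\et,c}(S,R)$.
\end{enumerate}
In particular, $\rho_!$ takes its values in $\DM^A_{\et}(S,R)$.
\end{lemma}
\begin{proof}
(1) The exchange map $\rho_!f_*K\to f_*\rho_!K$ is adjoint to
\[f_*K\to f_*\rho^!\rho_!K\simeq\rho^!f_*\rho_!K,\]
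so both assertions follow once it is invertible. Finite direct images commute with base change, both for complexes and for motives. By (M3), we may therefore assume that $S$ is the spectrum of an algebraically closed field. Neither theory changes when $X$ is replaced by $X_{\mathrm{red}}$, which is a finite disjoint union of copies of $S$. Then $f_*$ is a finite direct sum, and $\rho_!$ preserves it.

(2) By Zariski's main theorem, $f=\bar f j$ with $j\colon X\to\bar X$ an open immersion and $\bar f$ finite. Then $f_!R_X$ is the sheaf $\bar f_*R_{\bar X}(X)$. By (1), its motive is $\bar f_*j_!\un_X=M_S^{\BM}(X)$. By localization, this is the fiber of $h_S(\bar X)\to h_S(\bar X\setminus X)$.

For the last assertion, apply (2) to the generators $R_S(X)$ of $\Shv(S_{\et},R)$.
\end{proof}

\subsection{Sheaves of Rational Vector Spaces}

\begin{lemma}\label{rational}
If $F$ is a sheaf of $\Q$-vector spaces on $S$, then $C(F)$ lies in degrees $\geqslant1$.
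\end{lemma}
\begin{proof}
Let $\mathcal P$ be the class of sheaves of $\Q$-vector spaces with this property. Since $C$ is exact, $\mathcal P$ is stable under direct summands, extensions, and kernels of epimorphisms between its members. By (M1), it is stable under filtered colimits. By Lemmas~\ref{weight0} and~\ref{finite}(1), it contains $f_*\Q_X$ for every finite morphism $f\colon X\to S$. We show that these properties force $\mathcal P$ to contain every sheaf. In the rest of the proof, direct images are not derived.

\emph{Step 1. If $\eta\colon\Spec k\to S$ is the inclusion of a point and $V$ is a sheaf of $\Q$-vector spaces on $\Spec k$, then $\eta_*V\in\mathcal P$.}
As a Galois module, $V$ is a filtered union of finite-dimensional representations of finite groups $\Gal(L/k)$. By Maschke's theorem, each of them is a direct summand of a finite sum of regular representations. Since $\eta_*$ commutes with filtered colimits, it suffices to treat $g_*\Q$, where $g\colon\Spec L\to S$ is the natural map.

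Let $\nu\colon Y\to S$ be the normalization in $L$ of the reduced closure of the point. As $Y$ is normal, an étale $Y$-scheme has the same connected components as its generic fiber, so $g_*\Q=\nu_*\Q$. The morphism $\nu$ need not be finite, but it is integral. Hence $Y$ is a cofiltered limit of finite $S$-schemes $f_i\colon Y_i\to S$, and $\nu_*\Q=\colim_i (f_i)_*\Q$ by \cite[VII.5]{SGA4}. This sheaf is in $\mathcal P$.

\emph{Step 2.} We prove, by noetherian induction on the closed subset $Z\subseteq S$, that every sheaf $F$ which vanishes outside $Z$ is in $\mathcal P$. This is clear if $Z$ is empty. Otherwise, let $\eta$ be a generic point of $Z$.

Suppose first that $\eta^*F=0$. Each constructible subsheaf of $F$ vanishes on a neighborhood of $\eta$ in $Z$, so it is in $\mathcal P$ by induction. Their filtered union $F$ is then in $\mathcal P$.

In general, consider the map $u\colon F\to\eta_*\eta^*F$. Both sheaves vanish outside $Z$, and $u$ is an isomorphism at $\eta$. By the previous case, $\ker u$ and $\operatorname{coker}u$ are in $\mathcal P$. The image of $u$ is the kernel of the epimorphism $\eta_*\eta^*F\to\operatorname{coker}u$, so it is in $\mathcal P$ by Step 1. Finally, $F$ is an extension of this image by $\ker u$.
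\end{proof}

\subsection{Arbitrary Coefficients}

\begin{definition}
A sheaf $F$ is \emph{negligible} if $F_{\bar x}[1/p(\bar x)]=0$ for every geometric point $\bar x$ of $S$.
\end{definition}

A subsheaf of a negligible sheaf is negligible.

\begin{proposition}\label{unit}
For every sheaf $F$ and every $n\leqslant0$, the sheaf $\HH^n(C(F))$ is negligible.
\end{proposition}
\begin{proof}
Let $K$ be a complex, let $\bar x$ be a geometric point and let $\ell\neq p(\bar x)$ be a prime. The cone of multiplication by $\ell$ on $C(K)$ is $C(K\otimes^{L}_{\Z}\Z/\ell)$, which vanishes on $S[1/\ell]$ by (M2). Thus every prime other than $p(\bar x)$ acts invertibly on $C(K)_{\bar x}$, and
\begin{equation}\label{stalk}
C(K)_{\bar x}[1/p(\bar x)]\simeq C(K)_{\bar x}\otimes\Q\simeq C(K\otimes\Q)_{\bar x}.
\end{equation}
For $K=F$, the right-hand side lies in degrees $\geqslant1$ by Lemma~\ref{rational}.
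\end{proof}

\section{The Ordinary Homotopy t-structure}

\subsection{Non-constructible Artin Motives}
The ring $R$ is still arbitrary. We use the definition of \cite{Rui22}.

\begin{definition}
The \emph{ordinary homotopy t-structure} on $\DM^A_{\et}(S,R)$ is the t-structure whose non-positive part is generated, under colimits and extensions, by the motives $M_S^{\BM}(X)$ with $X$ quasi-finite over $S$.
\end{definition}

It exists by \cite[1.4.4.11]{HA}. An Artin motive $N$ lies in degrees $\geqslant n$ exactly when $\Hom(M_S^{\BM}(X),N[i])=0$ for all such $X$ and all $i<n$. Since $\rho_!$ preserves colimits and sends $R_S(X)$ to $M_S(X)$, it is right t-exact. Hence $\rho^!$ is left t-exact on $\DM^A_{\et}(S,R)$. The following lemma is a converse in which negligible sheaves can be ignored.

\begin{lemma}\label{positive}
Let $N$ be an Artin motive and let $n$ be an integer. If $\HH^i(\rho^!N)$ is negligible for all $i<n$, then $N$ lies in degrees $\geqslant n$.
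\end{lemma}
\begin{proof}
Put $K=\tau_{<n}\rho^!N$. For a geometric point $\bar x$, the integer $p(\bar x)$ acts invertibly on motives over $\bar x$ by (M2). Therefore
\[\bar x^*\rho_!K\simeq\rho_!(K_{\bar x})\simeq\rho_!\big(K_{\bar x}[1/p(\bar x)]\big)=0,\]
and $\rho_!K=0$ by (M3). By adjunction, the canonical map $K\to\rho^!N$ is zero. As this map induces an isomorphism on $\HH^i$ for $i<n$, the complex $\rho^!N$ lies in degrees $\geqslant n$. For $f\colon X\to S$ quasi-finite and $i<n$, Lemma~\ref{finite}(2) now gives
\[\Hom(M_S^{\BM}(X),N[i])=\Hom(f_!R_X,\rho^!N[i])=0.\qedhere\]
\end{proof}

\begin{proposition}\label{heart}
Let $S$ be a scheme and let $R$ be a ring.
\begin{enumerate}
\item The functor $\rho_!$ restricts to an exact functor $\Sh(S,R)\to\DM^A_{\et}(S,R)^\heartsuit$.
\item Let $F$ be a sheaf. Every subobject of $\rho_!F$ in the heart is of the form $\rho_!G$ for a subsheaf $G\subseteq F$. The corresponding quotient is $\rho_!(F/G)$.
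\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $F$ be a sheaf. We know that $\rho_!F$ lies in degrees $\leqslant0$. For $i<0$, the sheaf $\HH^i(\rho^!\rho_!F)$ embeds in $\HH^i(C(F))$, which is negligible by Proposition~\ref{unit}. By Lemma~\ref{positive}, the motive $\rho_!F$ lies in the heart. The resulting functor is exact because $\rho_!$ preserves exact triangles.

(2) Since $\rho^!$ is left t-exact, the functor in (1) has the right adjoint $r=\HH^0\rho^!$. For any sheaf $F'$, the cokernel of the unit $F'\to r\rho_!F'$ is $\HH^0(C(F'))$, which is negligible by Proposition~\ref{unit}.

Let $q\colon\rho_!F\to Q$ be an epimorphism in the heart. Let $G$ be the kernel of the adjoint map $F\to rQ$ and put $F'=F/G$. Then $q$ factors through an epimorphism $q'\colon\rho_!F'\to Q$ whose adjoint
\[F'\to r\rho_!F'\xrightarrow{\,rq'\,}rQ\]
is injective. Let $N$ be the kernel of $q'$. The subsheaf $rN=\ker(rq')$ of $r\rho_!F'$ meets the image of $F'$ trivially. It thus embeds in the cokernel of the unit, and is negligible. So $\HH^i(\rho^!N)$ is zero for $i<0$ and negligible for $i=0$. By Lemma~\ref{positive}, $N$ lies in degrees $\geqslant1$. As $N$ is in the heart, it is zero. Hence $Q\simeq\rho_!(F/G)$ and $\ker q=\rho_!G$.
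\end{proof}

\subsection{Constructible Artin Motives and the Realization}
The regularity of $R$ enters the main theorem only through the next lemma.

\begin{lemma}\label{constructible}
If $R$ is regular and $F$ is a constructible sheaf, then $\rho_!F$ belongs to $\DM^A_{\et,c}(S,R)$.
\end{lemma}
\begin{proof}
We argue by noetherian induction on a reduced closed subscheme $Z$ outside which $F$ vanishes. Assume that $Z$ is not empty. Since étale morphisms are generically finite, $Z$ has a non-empty connected open subscheme $U$ such that $F|_U$ becomes constant on a finite Galois cover $V\to U$. Let $\Gamma$ be its group and let $u\colon U\to S$ be the immersion. The quotient $F/u_!u^*F$ vanishes outside $Z\setminus U$, so by induction it suffices to treat $u_!u^*F$.

A finitely generated $R[\Gamma]$-module $W$ defines a locally constant sheaf $\mathcal L_W$ on $U$, and $u^*F$ is of this form. The functor $W\mapsto\rho_!u_!\mathcal L_W$ extends to an exact functor on the bounded derived category. By Lemma~\ref{finite}(2), it sends $R[\Gamma/H]$ to the constructible Artin motive $M^{\BM}_S(V/H)$. By Theorem~\ref{perm}, all its values are constructible Artin motives.
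\end{proof}

\begin{theorem}\label{main}
Let $S$ be a scheme and let $R$ be a regular ring.
\begin{enumerate}
\item The ordinary homotopy t-structure restricts to $\DM^A_{\et,c}(S,R)$. The objects of its heart are the finite successive extensions of motives $\rho_!F$ with $F$ a constructible sheaf.
\item The restricted t-structure is bounded, hence non-degenerate.
\item For every morphism of schemes $f\colon T\to S$, the functor
\[f^*\colon\DM^A_{\et,c}(S,R)\to\DM^A_{\et,c}(T,R)\]
is t-exact.
\item The pullbacks $\DM^A_{\et,c}(S,R)\to\DM^A_{\et,c}(k(x),R)$, for $x\in S$, are t-exact and jointly conservative.
\item For $R$, $v$ and $\ell$ as in \S\ref{real}, the functor
\[\overline\rho_v\colon\DM^A_{\et,c}(S,R)\to\mathcal D^b_c(S[1/\ell],R_v)\]
is t-exact for the ordinary t-structure on its target.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathcal A$ consist of the objects of $\DM^A_{\et}(S,R)^\heartsuit$ which have a finite filtration with graded pieces of the form $\rho_!F$, with $F$ constructible. It is stable under extensions. A subobject or a quotient of an object of $\mathcal A$ inherits a filtration whose graded pieces are subobjects or quotients of the original ones. By Proposition~\ref{heart}(2), these pieces are again motives of constructible sheaves. So $\mathcal A$ is a Serre subcategory of the heart.

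It follows that the bounded objects of $\DM^A_{\et}(S,R)$ with cohomology in $\mathcal A$ form a thick subcategory $\mathcal T$ which is stable under truncation. For $g\colon X\to S$ finite, $\mathcal T$ contains $h_S(X)\simeq\rho_!(g_*R_X)$ by Proposition~\ref{heart}(1). Hence $\DM^A_{\et,c}(S,R)\subseteq\mathcal T$. Conversely, every object of $\mathcal T$ is a finite successive extension of shifts of motives of constructible sheaves, so Lemma~\ref{constructible} gives $\mathcal T\subseteq\DM^A_{\et,c}(S,R)$. This proves (1) and (2).

By (1) and (2), an exact functor from $\DM^A_{\et,c}(S,R)$ to a stable category with a t-structure is t-exact as soon as it sends $\rho_!F$ into the heart for every constructible sheaf $F$. Since $f^*\rho_!F\simeq\rho_!f^*F$, this proves (3). Assertion (4) follows from (3) and (M3).

For (5), we must show that $\overline\rho_v(\rho_!F)$ is in the heart. Its stalk at a geometric point $\bar x$ of $S[1/\ell]$ is the image of the finitely generated $R$-module $F_{\bar x}$ under the functor
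\[\rho_v\rho_!\colon\Perf(R)\to\Perf(R_v)\]
attached to $\bar x$. This functor is exact and $R$-linear and sends $R$ to $R_v$, so it agrees with $-\otimes_RR_v$ on finitely generated projective modules. As $R$ is a Dedekind ring or a field, $F_{\bar x}$ is the cokernel of an injection $P_1\to P_0$ of such modules. The stalk is therefore the cone of $P_1\otimes_RR_v\to P_0\otimes_RR_v$. It is concentrated in degree $0$ because $R_v$ is flat over $R$.
\end{proof}

\subsection{Smooth Artin Motives}
We have not used the description of smooth Artin motives given in \cite{Rui22}. We end by noting that it can be read off from \eqref{stalk}; the argument is essentially that of \emph{loc.\ cit.} Let $\DM^{smA}_{\et,c}(S,R)$ and $\DM^{smA}_{\et}(S,R)$ be the thick and the localizing subcategory generated by the motives of finite étale $S$-schemes. A complex is \emph{lisse} if it is dualizable, and \emph{Ind-lisse} if it lies in the localizing subcategory generated by lisse complexes.

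\begin{proposition}
Let $S$ and $R$ be regular, and suppose that every $p(\bar x)$ is invertible in $R$. Then $\rho_!$ is a monoidal equivalence from lisse complexes to $\DM^{smA}_{\et,c}(S,R)$, and from Ind-lisse complexes to $\DM^{smA}_{\et}(S,R)$.
\end{proposition}
\begin{proof}
We may assume that $S$ is connected. A lisse complex is locally constant with perfect values \cite[0FPP]{Stacks}. It is thus bounded and, since $S$ is normal, its cohomology sheaves become constant on a finite Galois cover. By Theorem~\ref{perm}, lisse complexes form the thick subcategory generated by the dualizable sheaves $f_*R_X$ with $f\colon X\to S$ finite étale. So $\rho_!$ matches the generators on the two sides, and it remains to prove full faithfulness. It is enough to show that $C(K)=0$ for $K$ Ind-lisse.

By \eqref{stalk} and the assumption on $R$, we have $C(K)\simeq C(K\otimes\Q)$. By (M1), the right-hand side commutes with colimits in $K$, so we may take $K=f_*R_X$. It is then a direct sum of copies of $f_*C(\Q_X)$, which vanishes by (M4).
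\end{proof}

\end{document}
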